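\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE Linearized Boltzmann Collision Operator: Sharp Eigenvalue Asymptotics for Polyatomic Molecules and Multicomponent Mixtures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} {\small Under an angular cutoff, the linearized Boltzmann operator differs from the collision frequency by a compact operator $K$. This work determines the rate at which the eigenvalues of $K$ tend to zero, for single species and mixtures with finitely many internal energies. Under the pointwise bound on the cross sections that is known to give compactness, the singular values are $O(n^{-1/4})$, and hard spheres attain this rate. More generally, the optimal Schatten classes are found for all kinetic exponents $-3<\gamma<2$. For power laws with smooth angular part, a Weyl law with an explicit constant is proved in this whole range. It has five regimes, with logarithmic corrections at $\gamma=-1$ and $\gamma=-2/3$. For hard potentials, smoothness can be replaced by the existence of a forward scattering limit.}

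\section{Introduction}

The linearization of the Boltzmann collision operator at a Maxwellian has the form $\nu-K$, where $\nu$ is the collision frequency and $K$ is an integral operator. For one monatomic species, compactness of $K$ is classical \cite{Gr,Dr}, and Levermore and Sun \cite{LS} obtained a weighted version under a weak cutoff. Monatomic mixtures were treated by Boudin, Grec, Pavi\'c and Salvarani \cite{BGPS}. Bernhoff proved compactness for polyatomic molecules with a discrete internal energy variable \cite[Theorem 1]{Be1}, and later for mixtures of such molecules \cite{Be2}. These and related results are reviewed in \cite{BBCG}.

Less is known about the size of the eigenvalues of $K$. For monatomic Maxwell molecules they are explicit \cite{WU}. For monatomic hard spheres the kernel of $K$ is not square integrable, while an iterate of it is, see \cite{Do}, and the blocks of large angular momentum were recently estimated by Karlin \cite{Ka}. Certain models with a continuous internal energy give a Hilbert-Schmidt operator \cite{BST}. We are not aware of an earlier determination of the rate of decay, even for monatomic hard spheres.

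Here the compactness theorems of \cite{Be1} are replaced by sharp quantitative statements. Under the same hypotheses, the singular values of $K$ are $O(n^{-1/4})$. For the hard sphere model the $n$-th eigenvalue is asymptotic to an explicit multiple of $n^{-1/4}$, and the constant involves an eighth moment of a partition function of the molecule. These are special cases of results for all kinetic exponents $-3<\gamma<2$. Unbounded angular kernels and infinitely many internal energies are not considered.

The upper bounds start from kernel representations of the type used in \cite{Gr,Be1}, and from the observation in \cite{BGPS,Be2} that unequal masses produce Gaussian decay. For the asymptotics we compute the Weyl symbol of $K$. It is controlled by a weight that is known, with a positive exponent, from the theory without cutoff \cite{LMPX,AHL}. In two of the five regimes the constant has the form found by Birman and Solomyak \cite{BS} for weakly singular kernels, and in a third it is of the same local nature. For $\gamma\geq-2/3$, however, the eigenvalues come from large velocities, where the symbol varies slowly in some directions only. This is handled by a version of Berezin's coherent state method \cite{Ber}. A related situation for Toeplitz operators is studied in \cite{PU}.

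Section \ref{S2} describes the model, and Section \ref{S3} states the results. They are proved in Section \ref{S4}. The appendix contains the proof of a lemma on Weyl's law.

\section{Model\label{S2}}

Single species and mixtures are described below in one notation.

\subsection{Collision operator}

Consider $r$ molecular states, with masses $m_i>0$, internal energies $I_i\geq0$ and weights $\varphi_i>0$. A \emph{channel} is a quadruple $(i,j;k,l)$ with $\{m_i,m_j\}=\{m_k,m_l\}$, and all sums below run over channels. A channel is \emph{direct} if $m_k=m_i$, and an \emph{exchange} channel otherwise. Put
\[
\Delta=I_k+I_l-I_i-I_j,\quad \mu=\frac{m_im_j}{m_i+m_j},\quad \alpha=\frac{m_j}{m_i+m_j},\quad \alpha'=\frac{m_l}{m_i+m_j}.
\]
With $g=\xi-\xi_*$ and $g'=|g'|\omega$, $\omega\in\Sp$, the collision rules are
\[
\xi'=\xi-\alpha g+\alpha'g',\qquad \xi_*'=\xi'-g',\qquad |g'|^2=|g|^2-2\Delta/\mu .
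\]
Let $\theta$ be the angle between $g$ and $g'$. The collision operator has components
\[
Q_i(f,f)=\sum_{j,k,l}\int_{\R^3\times\Sp}|g|\,\sigma_{ij}^{kl}(|g|,\cos\theta)\Big(\frac{\varphi_i\varphi_j}{\varphi_k\varphi_l}f_k'f_{l*}'-f_if_{j*}\Big)d\xi_*\,d\omega .
\]
The cross sections are measurable and nonnegative, vanish for $|g|^2\leq2\Delta/\mu$, and satisfy
\begin{gather}
\sigma_{ij}^{kl}(|g|,t)=\sigma_{ji}^{lk}(|g|,t)=\sigma_{ij}^{lk}(|g|,-t),\label{sym}\\
\varphi_i\varphi_j|g|^2\sigma_{ij}^{kl}(|g|,t)=\varphi_k\varphi_l|g'|^2\sigma_{kl}^{ij}(|g'|,t).\label{mr}
\end{gather}
The polyatomic model of \cite{Be1} is included, with $m_i=m$ for all $i$. A monatomic mixture with cross sections $\sigma_{ij}$ is obtained by taking $I_i=0$, $\sigma_{ii}^{ii}=\sigma_{ii}$, and $\sigma_{ij}^{ij}(\cdot,t)=\sigma_{ij}^{ji}(\cdot,-t)=\frac12\sigma_{ij}(\cdot,t)$ for $i\neq j$. The polyatomic mixtures of \cite{Be2} are included in the same way. The number densities of the species are absorbed in the $\varphi_i$.

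It is convenient to use the quantities
\[
S=S_{ij}^{kl}=\Big(\frac{\varphi_i\varphi_j}{\varphi_k\varphi_l}\Big)^{1/2}\frac{|g|}{|g'|}\,\sigma_{ij}^{kl},\qquad \Psi=|g||g'|.
\]
By (\ref{mr}), both are unchanged when the collision is reversed. The indices of a channel are omitted when no confusion can arise.

\subsection{Linearized collision operator}

Consider the Maxwellian $M_i=\nn_iG_i$, where
\[
\nn_i=\varphi_ie^{-I_i},\qquad G_i(\xi)=(m_i/2\pi)^{3/2}e^{-m_i|\xi|^2/2}.
\]
Writing $f=M+M^{1/2}h$ gives the linearized operator $\nu-K$. The two gain terms are equal by (\ref{sym}), so that
\begin{equation}
K_ih=\sum_{j,k,l}\int_{\R^3\times\Sp}|g|\sigma_{ij}^{kl}M_i^{1/2}M_{j*}\Big(\frac{2h_k'}{(M_k')^{1/2}}-\frac{h_{j*}}{M_{j*}^{1/2}}\Big)d\xi_*\,d\omega .\label{K}
\end{equation}
We let $K$ act on the complex space $(L^2(d\xi))^r$.

For a compact operator $T$, the singular values are $s_1(T)\geq s_2(T)\geq\dots$, and $T$ belongs to the Schatten class $\mathfrak S_q$ if $\|T\|_q^q=\sum s_n^q<\infty$. If $T$ is self-adjoint, then $\lambda_n^+(T)$ are its positive eigenvalues in decreasing order, $\NN_\pm(\lambda,T)$ is the number of eigenvalues of $\pm T$ above $\lambda>0$, and $T_\pm$ are the positive and negative parts of $T$. Eigenvalues are counted with multiplicity.

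\section{Main Results\label{S3}}

Theorem \ref{T1} gives bounds on the singular values. Theorems \ref{T2} and \ref{T3} give the asymptotics of the eigenvalues.

\subsection{Bounds on the singular values}

Assume that, for some $-3<\gamma_0\leq\gamma<2$ and in every channel,
\begin{equation}
0\leq S\leq C\big(\Psi^{(\gamma_0-1)/2}+\Psi^{(\gamma-1)/2}\big).\label{H}
\end{equation}
For $\Delta=0$ this says that the collision kernel $|g|\sigma$ is at most $C(|g|^{\gamma_0}+|g|^\gamma)$. The hypotheses of the two compactness theorems in \cite{Be1} (Theorems 1 and 3 there) amount to (\ref{H}) with $\gamma=1$ and $-1<\gamma_0<0$. Define
\begin{equation}
p=\max\Big\{\frac4{2-\gamma},\ \frac32,\ \frac3{3+\gamma_0}\Big\}.\label{p}
\end{equation}

\begin{theorem}\label{T1}
Under (\ref{H}), the operator $K$ is compact and self-adjoint, and the following holds.

(i) If $p>2$, then $s_n(K)=O(n^{-1/p})$. If $p=2$, then $s_n(K)=O\big((\log n/n)^{1/2}\big)$. If $p<2$, then $K\in\mathfrak S_2$.

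(ii) Let $0<q<\infty$. Then $K\in\mathfrak S_q$ for all cross sections satisfying (\ref{H}) if and only if $q>p$ and $q\geq2$.
\end{theorem}

Part (i) is proved in Section \ref{P1}, and part (ii) in Section \ref{P3}.

\subsection{Eigenvalue asymptotics}

Next consider the power laws
\begin{equation}
S_{ij}^{kl}=\Psi^{(\gamma-1)/2}\,b_{ij}^{kl}(\cos\theta),\qquad 0\leq b_{ij}^{kl}\in C^\infty([-1,1]),\quad -3<\gamma<2,\label{PL}
\end{equation}
for which $p$ is given by (\ref{p}) with $\gamma_0=\gamma$. For a direct channel put
\[
\kappa=1+\frac{m_i}{m_j},\qquad \dd=\frac{\Delta}{m_i},\qquad \Gamma=4\pi\kappa^2\sqrt{\nn_j\nn_l}\;b_{ij}^{kl}(1),
\]
and let $\Gamma=0$ for an exchange channel. Let $\sum^0$ denote a sum restricted to $\Delta=0$. For $\tau\in\R$, $\eta,v\in\R^2$, $x\in\R^3$ and $\ee\in\Sp$, define Hermitian $r\times r$ matrices by
\begin{align*}
A_{ik}(\tau,\eta)&=\sum\nolimits_{j,l}\Gamma\,e^{-\ii\tau\dd}\,\varsigma^{-1}e^{-|\eta|^2/(2\varsigma)},\qquad \varsigma=(m_i^2/4+\tau^2)/m_j,\\
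H_{ik}(\tau,v)&=\sum\nolimits_{j,l}\Gamma\,e^{-\ii\tau\dd}\,m_je^{-m_j|v|^2/2},\qquad H^0_{ik}(v)=\sum\nolimits^0_{j,l}\Gamma\,m_je^{-m_j|v|^2/2},\\
B_{ik}(x,\ee)&=2\pi\sum\nolimits^0_{j,l}\Gamma\int_\R|t|^\gamma G_j(x-t\ee)\,dt\qquad(\gamma>-1).
\end{align*}
For $\gamma=-1$ let $D_{ik}(x)=2\pi\sum^0_{j,l}\Gamma\,G_j(x)$. For $\gamma<-1$ let
\[
D_{ik}(x)=c_\gamma\sum_{j,l}\sqrt{M_j(x)M_l(x)}\int_{\Sp}\Big(\frac{2\tilde b_{ij}^{kl}(\omega\cdot\ee)}{|\alpha\ee-\alpha'\omega|^{3+\gamma}}-\tilde b_{ik}^{jl}(\omega\cdot\ee)\Big)d\omega .
\]
Here $c_\gamma=4\pi\int_0^\infty t^{\gamma+1}\sin t\,dt>0$, the numbers $\alpha,\alpha'$ belong to $(i,j;k,l)$, and $\tilde b=b$ for channels with $\Delta=0$, while $\tilde b=0$ otherwise. Finally, $\mathcal M$ denotes the mean value $\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\cdot\,d\tau$.

\begin{theorem}\label{T2}
Under (\ref{PL}), $\NN_\pm(\lambda,K)/V(\lambda)\to C_\pm<\infty$ as $\lambda\downarrow0$, where, with $L=\log(2+1/\lambda)$,
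\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|l}
&V(\lambda)&\qquad C_\pm\\ \hline
-\frac23<\gamma<2&\lambda^{-4/(2-\gamma)}&\displaystyle\frac1{8\pi^2}\int_{\R\times\R^2}\tr A_\pm^p\,d\tau\,d\eta\\
\gamma=-\frac23&\lambda^{-3/2}L&\displaystyle\frac1{56\pi^2}\int_{\R^2}\big(4\tr(H^0)_\pm^{3/2}+3\mathcal M\tr H_\pm^{3/2}\big)dv\\
-1<\gamma<-\frac23&\lambda^{-3/2}&\displaystyle\frac1{24\pi^3}\int_{\R^3\times\Sp}\tr B_\pm^{3/2}\,dx\,d\ee\\
\gamma=-1&(L/\lambda)^{3/2}&\displaystyle\frac1{6\pi^2}\int_{\R^3}\tr D_\pm^{3/2}\,dx\\
-3<\gamma<-1&\lambda^{-3/(3+\gamma)}&\displaystyle\frac1{6\pi^2}\int_{\R^3}\tr D_\pm^{p}\,dx
\end{array}
\]
If $b_{ij}^{ij}(1)>0$ for some $i,j$, then $C_+>0$.
\end{theorem}

Theorem \ref{T2} is proved in Section \ref{P2}. When $C_+>0$, it says that $\lambda_n^+(K)$ is asymptotic to an explicit multiple of
\[
n^{-(2-\gamma)/4},\quad(\log n/n)^{2/3},\quad n^{-2/3},\quad n^{-2/3}\log n,\quad n^{-(3+\gamma)/3},
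\]
respectively. For hard potentials neither the product form nor smoothness is needed.

\begin{theorem}\label{T3}
Assume (\ref{H}) with $\gamma>0$ and $3/(3+\gamma_0)<4/(2-\gamma)$.

(i) If $S_{ij}^{ij}\geq c\Psi^{(\gamma-1)/2}$ for some $i,j$ and $c>0$, whenever $|g|$ is large and $\theta$ is small, then $\lambda_n^+(K)\asymp n^{-1/p}$.

(ii) If, in every direct channel, $\Psi^{(1-\gamma)/2}S_{ij}^{kl}$ has a limit as $|g|\to\infty$ and $\theta\to0$, then the first line of Theorem \ref{T2} holds, with this limit in place of $b_{ij}^{kl}(1)$.
\end{theorem}

Theorem \ref{T3} is proved in Section \ref{P3}. For the models of \cite{Be1} we obtain the following.

\begin{corollary}
Under the hypotheses of Theorem 1 or Theorem 3 of \cite{Be1}, $s_n(K)=O(n^{-1/4})$. If $S$ is bounded, and bounded below by a positive constant in some channel $(i,j;i,j)$, then $K\in\mathfrak S_q$ exactly when $q>4$. For the hard sphere model $m_i=m$, $\sigma_{ij}^{kl}=C_0|g'|/(|g|\varphi_i\varphi_j)$, and with $Z(s)=\sum_je^{-sI_j}$,
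\[
\lim_{n\to\infty}n^{1/4}\lambda_n^+(K)=16\pi C_0\sum_{i=1}^r\frac1{\varphi_i}\;\bigg(\frac1{16\pi m^2}\int_\R\frac{|Z(\frac12+\ii t)|^8}{(\frac14+t^2)^3}\,dt\bigg)^{1/4}.
\]
\end{corollary}

\begin{proof}
The first two claims are Theorems \ref{T1} and \ref{T3}(i) with $\gamma=1$, $p=4$. For hard spheres $b_{ij}^{kl}=C_0(\varphi_i\varphi_j\varphi_k\varphi_l)^{-1/2}$. With $\tau=mt$ and $\varsigma=m(\frac14+t^2)$,
\[
A_{ik}=16\pi C_0\frac{e^{\ii t(I_i-I_k)}}{\sqrt{\varphi_i\varphi_k}}\,\big|Z(\tfrac12+\ii t)\big|^2\varsigma^{-1}e^{-|\eta|^2/(2\varsigma)} .
\]
This matrix is nonnegative and has rank at most one. The formula follows from Theorem \ref{T2}, since $\int\varsigma^{-4}e^{-2|\eta|^2/\varsigma}d\eta=\pi/(2\varsigma^3)$.
\end{proof}

\begin{remark}
For $r=1$ and $m_1=\nn_1=1$, the first line of Theorem \ref{T2} reads
\[
C_+=\frac{(16\pi b(1))^p}{4\pi p}\int_\R\big(\tfrac14+\tau^2\big)^{1-p}d\tau .
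\]
Monatomic hard spheres thus have $\lambda_n^+\sim16\pi\sigma\,(3/(4n))^{1/4}$. For $\gamma=0$ one finds $C_+=(8\pi b(1))^2$, in agreement with the explicit eigenvalues of \cite{WU}.
\end{remark}

\begin{remark}
The range of $\gamma$ cannot be enlarged when $b_{ij}^{ij}(1)>0$. For $\gamma\leq-3$ the collision frequency is infinite. For $\gamma\geq2$ the test functions in the proof of Theorem \ref{T3}(i) show that $K$ is not compact.
\end{remark}

\section{Singular Values and Eigenvalue Asymptotics\label{S4}}

Below, $c$ and $C$ are positive constants that may change from line to line, and $\la v\ra=(1+|v|^2)^{1/2}$. We use the standard inequalities
\begin{gather}
s_{n+n'-1}(T+T')\leq s_n(T)+s_{n'}(T'),\qquad s_n(T+T')\leq\|T\|+n^{-1/2}\|T'\|_2,\label{sv}\\
\NN_\pm(\lambda+\lambda',T+T')\leq\NN_\pm(\lambda,T)+\NN_\pm(\lambda',T').\label{KF}
\end{gather}
By (\ref{KF}), adding a self-adjoint operator with $\NN_\pm=o(V)$ does not change $\lim\NN_\pm/V$.

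The two arguments of a kernel $\kk$ are written $x+z/2$ and $x-z/2$. Its Weyl symbol is
\[
a(X)=\int_{\R^3}\kk(x+z/2,x-z/2)\,e^{-\ii\zeta\cdot z}dz,\qquad X=(x,\zeta),\quad\zeta=P\ee,\quad P=|\zeta| .
\]
The asymptotics rest on the following lemma, proved in the appendix.

\begin{lemma}\label{LW}
Let $T$ be a compact self-adjoint operator on $(L^2(d\xi))^r$ with smooth Weyl symbol $a$. Let $V(\lambda)=\lambda^{-p}\log^\iota(2+1/\lambda)$, with $p>0$ and $\iota\geq0$. Assume that a continuous function $W>0$ satisfies, for some $N$, all multi-indices $\nu$ and all $\lambda>0$,
\[
W(X+Y)\leq CW(X)\la Y\ra^N,\qquad|\partial^\nu a|\leq C_\nu W,\qquad|\{W>\lambda\}|\leq CV(\lambda).
\]

(i) Then $\NN_\pm(\lambda,T)=O(V(\lambda))$.

(ii) Assume also that every pointwise limit of $a(X_n+\cdot)/W(X_n)$, with $|X_n|\to\infty$, is a function of $x$ only, or of $\zeta-\tau x$ only for some $\tau\in\R$. Then, for every bounded continuous $f\geq0$ on $\R$ that vanishes near $0$,
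\[
\tr f(T/\lambda)=(2\pi)^{-3}\int_{\R^6}\tr f(a(X)/\lambda)\,dX+o(V(\lambda))\quad\text{as }\lambda\downarrow0 .
\]
\end{lemma}

\subsection{The kernels}

On collisions, $M_iM_{j*}/(\varphi_i\varphi_j)=M_k'M_{l*}'/(\varphi_k\varphi_l)$. Hence, by (\ref{K}), each channel adds to the entry $(i,k)$ of $K$ the gain kernel
\begin{equation}
\kk^+(\xi,\xi')=2\int S\sqrt{M_j(\xi-g)M_l(\xi'-g')}\;\delta_3(z-\alpha g+\alpha'g')\,d\Sigma,\label{gain}
\end{equation}
where
\[
d\Sigma=\delta_1\Big(\frac{|g|^2-|g'|^2}2-\frac\Delta\mu\Big)dg\,dg'.
\]
It also subtracts from the entry $(i,j)$ the loss kernel
\begin{equation}
\kk^-(\xi,\xi_*)=\Big(\frac{\varphi_k\varphi_l}{\varphi_i\varphi_j}\Big)^{1/2}\sqrt{M_i(\xi)M_j(\xi_*)}\;|g'|\int_{\Sp}S\,d\omega .\label{loss}
\end{equation}
The resulting matrix kernel is symmetric, by (\ref{sym}) and (\ref{mr}).

In a direct channel $\alpha=\alpha'=1/\kappa$. The substitution $g=y+\kappa z/2$, $g'=y-\kappa z/2$ gives
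\begin{equation}
\kk^+=2\kappa^2\sqrt{\nn_j\nn_l}\;e^{-\beta|z|^2}\int_{\R^3}S\,G_j(x-y)\,\delta_1(y\cdot z-\dd)\,dy,\qquad\beta=\frac{m_i^2}{8m_j}.\label{dir}
\end{equation}
Fix $R_0\geq1$ with $R_0^2\geq\kappa|\dd|$ for all direct channels. Fix an even $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-R_0,R_0]$. Let $K^\infty$ consist of all direct gain terms, with the factor $1-\chi(|y|)$ inserted in (\ref{dir}), and put $K^0=K-K^\infty$. Both parts have symmetric kernels.

Every gain term of $K^0$ has a kernel of the form
\begin{equation}
\int S\,E(x,g,g')\,\delta_3(z-\alpha g+\alpha'g')\,d\Sigma,\qquad E\in\mathcal S(\R^9).\label{loc}
\end{equation}
In a direct channel, $E=2\sqrt{\nn_j\nn_l}\,\chi(|y|)G_j(x-y)e^{-\beta|z|^2}$. In an exchange channel, $\alpha+\alpha'=1$, $\alpha\neq\alpha'$ and $\xi_*-\xi_*'=\alpha g'-\alpha'g$. Where $|g|-|g'|$ is bounded, we therefore have $|\xi_*-\xi_*'|\geq|\alpha-\alpha'||g|-C$, and so
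\[
|x|+|g|+|g'|\leq C(1+|\xi_*|+|\xi_*'|).
\]
Thus $E=2\sqrt{M_j(\xi_*)M_l(\xi_*')}\,\chi(|g|^2-|g'|^2-2\Delta/\mu)$ is a Schwartz function.

\subsection{Bounds on the singular values\label{P1}}

The pointwise estimates needed for Theorem \ref{T1}(i) are collected in a lemma.

\begin{lemma}\label{LK}
Let $|S|\leq\Psi^{(\gamma-1)/2}$, where $-3<\gamma<2$. Then each term $\kk^\infty$ of $K^\infty$ and each term $\kk^0$ of $K^0$ satisfy
\begin{align}
|\kk^\infty|&\leq C\la x\ra^{\gamma-1}|z|^{-1}\exp\big(-c|z|^2-c(x\cdot z-\dd)^2/|z|^2\big),\label{k1}\\
|\kk^0|&\leq C\la x\ra^{-2}\big(|z|^\gamma\mathbf 1_{|z|\leq1}+\phi(z)\big),\qquad\text{with }\phi\in L^2(\R^3).\label{k0}
\end{align}
\end{lemma}

\begin{proof}
Let $|y|\geq R_0$ and $y\cdot z=\dd$. The components of $g$ and $g'$ along $y$ are $|y|\pm\kappa\dd/(2|y|)\geq|y|/2$. Hence
\[
\Psi^{(\gamma-1)/2}\leq C|y|^{\gamma-1}\la z\ra\leq C\la x\ra^{\gamma-1}\la x-y\ra^4\la z\ra .
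\]
The measure $\delta_1(y\cdot z-\dd)dy$ is $|z|^{-1}$ times the area measure on a plane at distance $|x\cdot z-\dd|/|z|$ from $x$. This proves (\ref{k1}).

The terms of $K^0$ contain a factor that decreases rapidly in $x$ and $z$. All bounds below grow at most polynomially, so only local singularities in $z$ matter.

In (\ref{loss}) we have $g=z$, and the relevant factor is $|g|^{(\gamma-1)/2}|g'|^{(\gamma+1)/2}$. For $\Delta=0$ it equals $|z|^\gamma$. For $\Delta<0$ it is locally at most $C(|z|^\gamma+|z|^{-1})$. For $\Delta>0$ it is locally in $L^2$, since $(\gamma+1)/2>-1$.

In (\ref{loc}), fix $z$. In a direct channel $g$ and $g'$ run over discs of bounded radius, with $C|z|^{-1}$ times the area measure. In an exchange channel, substituting $g'=(\alpha g-z)/\alpha'$ in $d\Sigma$ shows that they run over spheres with radii proportional to $\varrho$, with $C\varrho^{-1}$ times the area measure. Here $\varrho^2=|z|^2+c_1\Delta$ for a constant $c_1\neq0$.

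Let $\Delta=0$. In an exchange channel $|g|\asymp|z|=\varrho$, which gives the bound $C|z|^\gamma$. In a direct channel we get, for $|z|\leq1$,
\[
\frac C{|z|}\int_{y\perp z,\ |y|\leq C}(|y|^2+|z|^2)^{(\gamma-1)/2}dy\leq C|z|^\gamma+\frac C{|z|}\log\frac2{|z|}.
\]

Let $\Delta\neq0$. Then $\max(|g|,|g'|)\geq c$, so
\[
\Psi^{(\gamma-1)/2}\leq C\la g\ra(|g|^{-s}+|g'|^{-s}),\qquad s=\max\{0,(1-\gamma)/2\}<2 .
\]
The integral of $|g|^{-s}$ over any disc or sphere of radius $\varrho$ is at most $C\varrho^{2-s}$. This gives the local bounds $C|z|^{-1}$ and $C\varrho^{1-s}$ in the two types of channel. Both are locally square integrable in $z$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{T1}(i)]
First let $|S|\leq\Psi^{(\gamma-1)/2}$. Uniformly in $t\in\R$,
\[
\int_{\Sp}e^{-c(v\cdot\omega-t)^2}d\omega\leq C\la v\ra^{-1}.
\]
Using this in (\ref{k1}), with polar coordinates for $z$, gives $\int|\kk^\infty|^2dz\leq C\la x\ra^{2\gamma-3}$.

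On $|x|>R\geq1$ we have $\la x\ra^{\gamma-1}\leq CR^{\gamma-2}\la\xi\ra\la z\ra$, and $x\cdot z=\xi\cdot z-|z|^2/2$. The same angular integral, with $v=\xi$, gives
\[
\int|\kk^\infty|\mathbf 1_{|x|>R}\,d\xi'\leq CR^{\gamma-2},
\]
and likewise with $\xi$ and $\xi'$ interchanged. By Schur's test and (\ref{sv}),
\[
s_n(K^\infty)\leq CR^{\gamma-2}+Cn^{-1/2}\Big(\int_{|x|\leq R}\la x\ra^{2\gamma-3}dx\Big)^{1/2}.
\]
Choose $R=n^{1/4}$. Then
\begin{equation}
s_n(K^\infty)\leq Cn^{-(2-\gamma)/4}\qquad\text{for }\gamma>0.\label{sinf}
\end{equation}
For $\gamma=0$ the bound is $O((\log n/n)^{1/2})$, and for $\gamma<0$ we have $K^\infty\in\mathfrak S_2$.

Splitting the first term of (\ref{k0}) at $|z|=\epsilon$ gives in the same way
\[
s_n(K^0)\leq C\epsilon^{3+\gamma}+Cn^{-1/2}\Big(1+\int_\epsilon^1t^{2\gamma+2}dt\Big)^{1/2}.
\]
With $\epsilon=n^{-1/3}$ this is $O(n^{-(3+\gamma)/3})$ for $\gamma<-3/2$, and $O((\log n/n)^{1/2})$ for $\gamma=-3/2$. For $\gamma>-3/2$ we have $K^0\in\mathfrak S_2$.

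Under (\ref{H}), apply these bounds to $S\mathbf 1_{\Psi\leq1}$ with exponent $\gamma_0$, and to $S\mathbf 1_{\Psi>1}$ with exponent $\gamma$. Since $K$ is linear in $S$, the claim follows from (\ref{sv}). A bounded operator with a real symmetric kernel is self-adjoint.
\end{proof}

\subsection{The symbols}

Now assume (\ref{PL}), and let $a=a^0+a^\infty$ be the symbol of $K=K^0+K^\infty$. Define $w_\gamma(P)$ as
\[
\la P\ra^{-2}\ \ (\gamma>-1),\qquad\la P\ra^{-2}\log(2+P)\ \ (\gamma=-1),\qquad\la P\ra^{-3-\gamma}\ \ (\gamma<-1).
\]
Let $B^\chi$ be the matrix $B$ with the factor $\chi(t)$ inserted in its integral.

\begin{lemma}\label{L0}
For all $\nu$ and $N$, $|\partial^\nu a^0|\leq C\la x\ra^{-N}w_\gamma(P)$. As $P\to\infty$, the quotient $a^0(x,P\ee)/w_\gamma(P)$ tends to $B^\chi(x,\ee)$ if $\gamma>-1$, to $2D(x)$ if $\gamma=-1$, and to $D(x)$ if $\gamma<-1$. The convergence is uniform in $\ee$ and for bounded $x$.
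\end{lemma}

\begin{proof}
A derivative only replaces the Schwartz factor of a term by another one. It is therefore enough to consider $\nu=0$.

\textbf{I. Gain terms.} With $\rho=|g|$ and $\rho'=|g'|$, the symbol of (\ref{loc}) is
\begin{gather*}
\int(\rho\rho')^{(\gamma+1)/2}J\,\rho\,d\rho,\qquad\text{where }\rho\,d\rho=\rho'd\rho'\text{ and}\\
J=\int_{\Sp\times\Sp}b(\omega\cdot\omega')E(x,\rho\omega,\rho'\omega')e^{-\ii\zeta\cdot(\alpha\rho\omega-\alpha'\rho'\omega')}d\omega\,d\omega' .
\end{gather*}
The mean of a smooth function on $\Sp$ over the circle $\omega\cdot\ee=s$ is smooth in $s\in[-1,1]$. Integration by parts in $s$, on each sphere, gives
\[
|J|\leq C\la x\ra^{-N}\la\rho\ra^{-N}\la\rho P\ra^{-1}\la\rho'P\ra^{-1}.
\]
For $\rho P,\rho'P\geq1$ it also gives
\begin{equation}
\rho\rho'P^2J=\frac{4\pi^2}{\alpha\alpha'}\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,b(\epsilon\epsilon')E(x,\epsilon\rho\ee,\epsilon'\rho'\ee)\,e^{-\ii P(\epsilon\alpha\rho-\epsilon'\alpha'\rho')}+\mathcal R,\label{sp}
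\end{equation}
where $|\mathcal R|\leq C\la\rho\ra^{-N}\big((\rho P)^{-1}+(\rho'P)^{-1}\big)$.

If $\Delta\neq0$ or $\gamma>-1$, the measure $(\rho\rho')^{(\gamma-1)/2}\rho\,d\rho$ is finite on bounded sets, and the symbol is $O(\la x\ra^{-N}\la P\ra^{-2})$. In the remaining cases the bound of the lemma follows from $\int\rho^{\gamma+2}\la\rho\ra^{-N}\la\rho P\ra^{-2}d\rho\leq Cw_\gamma(P)$.

The phases in (\ref{sp}) are analytic in $\rho$. They are constant only for a direct channel with $\Delta=0$ and $\epsilon=\epsilon'$, and then they vanish. For $\gamma>-1$, dominated convergence and the Riemann-Lebesgue lemma remove $\mathcal R$ and all other terms. The amplitudes form a compact set in $L^1$ for bounded $x$, so this is uniform. What remains is $2\pi\Gamma\int\chi(t)|t|^\gamma G_j(x-t\ee)dt$.

Let $\gamma=-1$ and $\Delta=0$. The range $\rho<1/P$ and the remainder $\mathcal R$ contribute $O(P^{-2})$. So do the oscillating terms, after an integration by parts. The two other terms give $4\pi\Gamma G_j(x)P^{-2}\log P+O(P^{-2})$.

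Let $\gamma<-1$ and $\Delta=0$, and substitute $\rho=t/P$. By dominated convergence, $P^{3+\gamma}$ times the symbol tends to
\[
2\sqrt{M_j(x)M_l(x)}\int_0^\infty t^{\gamma+2}\int_{\Sp\times\Sp}b(\omega\cdot\omega')e^{-\ii t\ee\cdot(\alpha\omega-\alpha'\omega')}d\omega\,d\omega'\,dt .
\]
The inner integral does not depend on $\ee$. Averaging over $\ee$ turns it into $4\pi\int b(\omega\cdot\ee)\frac{\sin th}{th}d\omega$, with $h=|\alpha\ee-\alpha'\omega|$. The partial integrals of $t^{\gamma+1}\sin t$ are bounded, and $h^{-3-\gamma}$ is integrable on $\Sp$. So the integrations may be interchanged, which yields the first part of $D$.

\textbf{II. Loss terms.} We use three standard facts on Fourier transforms in $\R^3$. Let $F\in\mathcal S$. The transform of $|z|^sF$, $s>-3$, is $O(P^{-3-s})$. For $-3<s<-1$ it is $(c_sF(0)+o(1))P^{-3-s}$. The transform of $(|z|-\rho_0)_+^sF$, with $s>-1$ and $\rho_0>0$, is $O(P^{-2-s})$. The bounds depend on finitely many seminorms of $F$.

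The factor $|g|^{(\gamma-1)/2}|g'|^{(\gamma+1)/2}$ in (\ref{loss}) has one singularity, of one of these types. The symbol is therefore $O(\la x\ra^{-N}\la P\ra^{-s_0})$, where
\[
s_0=3+\gamma\ \ (\Delta=0),\qquad s_0=\frac{5+\gamma}2\ \ (\Delta<0),\qquad s_0=2+\frac{\gamma+1}4\ \ (\Delta>0).
\]
This is $o(w_\gamma)$ unless $\Delta=0$ and $\gamma<-1$. In that case $\varphi_k\varphi_lM_iM_j=\varphi_i\varphi_jM_kM_l$ at the point $x$, and the leading term is $c_\gamma\sqrt{M_kM_l}\,P^{-3-\gamma}\int b_{ij}^{kl}d\omega$. After renaming $j\leftrightarrow k$, this is the second part of $D$.
\end{proof}

\medskip
For the symbol of $K^\infty$, put $\ell=|x\times\zeta|/\la X\ra$ and
\[
W(X)=\la x\ra^\gamma\la X\ra^{-2}\la\ell\ra^{-2}=\frac{\la x\ra^\gamma}{1+|x|^2+|\zeta|^2+|x\times\zeta|^2}.
\]
Since $\ell$ is Lipschitz, $W(X+Y)\leq CW(X)\la Y\ra^N$ for some $N$. For fixed $x$ the set $\{W>\lambda\}$ is an ellipsoid, so
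\begin{equation}
|\{\zeta:W(x,\zeta)>\lambda\}|\leq\frac{4\pi}3\lambda^{-3/2}\la x\ra^{3\gamma/2-2}\,\mathbf 1_{\la x\ra^{2-\gamma}<1/\lambda}.\label{vol}
\end{equation}
Integrating in $x$ shows that $|\{W>\lambda\}|\leq CV(\lambda)$ for $\gamma>-1$, and that $|\{W>\lambda\}|\leq C\lambda^{-3/2}$ for $\gamma\leq-1$.

\begin{lemma}\label{LI}
(i) For all $\nu$, $|\partial^\nu a^\infty|\leq C_\nu W\la\ell\ra^{-1}$.

(ii) Let $\zeta=\tau x+\eta$ with $\eta\perp x$, and identify $x^\perp$ with $\R^2$. If $|x|\to\infty$ while $\tau$ and $\eta$ stay bounded, then $|x|^{2-\gamma}a^\infty(x,\zeta)-A(\tau,\eta)\to0$.

(iii) If $P/\la x\ra\to\infty$, then
\[
P^2a_{ik}^\infty(x,P\ee)=2\pi\sum_{j,l}\Gamma\int_\R(1-\chi(t))\,|t|^\gamma\,\Xi(t)\,G_j(x-t\ee)\,e^{-\ii\dd P/t}dt+o(\la x\ra^\gamma),
\]
where $\Xi(t)=(1-\kappa^2\dd^2/(4t^4))^{(\gamma-1)/2}e^{-\beta\dd^2/t^2}$.
\end{lemma}

\begin{proof}
In (\ref{dir}) write $y=t\hat y$ with $t=|y|\geq R_0$, and $z=\dd\hat y/t+u$ with $u\perp y$. Then
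\[
\frac gt=\Big(1+\frac{\kappa\dd}{2t^2}\Big)\hat y+\frac{\kappa u}{2t},\qquad\frac{g'}t=\Big(1-\frac{\kappa\dd}{2t^2}\Big)\hat y-\frac{\kappa u}{2t},
\]
and the coefficients of $\hat y$ lie in $[1/2,3/2]$. Hence the radial functions $F_t(u)=t^{1-\gamma}Se^{-\beta|z|^2}$ form a bounded set in $\mathcal S(\R^2)$. They tend to $b(1)e^{-\beta|u|^2}$ as $t\to\infty$, and $F_t(0)=b(1)\Xi(t)$. With $\widehat F_t$ the two-dimensional Fourier transform, the channel contributes to $a^\infty$ the term
\begin{equation}
2\kappa^2\sqrt{\nn_j\nn_l}\int_{\R^3}(1-\chi(|y|))\,|y|^{\gamma-2}G_j(x-y)\,e^{-\ii\dd\,\zeta\cdot y/|y|^2}\,\widehat F_{|y|}(|\zeta\times\hat y|)\,dy .\label{ainf}
\end{equation}

(i) Every derivative of the integrand is $O(|y|^{\gamma-2}\la x-y\ra^{-N}\la\zeta\times\hat y\ra^{-N})$ for all $N$. We have $|y|^\gamma\leq C\la x\ra^\gamma\la x-y\ra^3$. Moreover $|x\times\zeta|\leq|y||\zeta\times\hat y|+|x-y|P$, so that $\la\ell\ra\leq C\la x-y\ra\la\zeta\times\hat y\ra$. It remains to note that
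\[
\int_{|y|\geq1}\la x-y\ra^{-6}\la\zeta\times\hat y\ra^{-3}\frac{dy}{|y|^2}\leq C\min\{\la x\ra^{-2},\la P\ra^{-2}\}.
\]
The first bound follows from $|y|^{-2}\leq C\la x\ra^{-2}\la x-y\ra^2$. The second follows in polar coordinates from $\int\la\zeta\times\omega\ra^{-3}d\omega\leq C\la P\ra^{-2}$.

(ii) Put $y=x+v$, so that $\zeta=\tau y+\eta-\tau v$. For fixed $v$, we have $\zeta\cdot y/|y|^2=\tau+o(1)$ and $|\zeta\times\hat y|=|\eta-\tau v_\perp|+o(1)$, where $v_\perp$ is the part of $v$ orthogonal to $x$. By dominated convergence, $|x|^{2-\gamma}$ times (\ref{ainf}) equals
\[
\frac\Gamma{2\pi}e^{-\ii\tau\dd}\int G_j(v)\,\frac\pi\beta\,e^{-|\eta-\tau v_\perp|^2/(4\beta)}dv+o(1).
\]
The Gaussian integral is $2\pi\varsigma^{-1}e^{-|\eta|^2/(2\varsigma)}$, with $\varsigma=2\beta+\tau^2/m_j$.

(iii) Now write $y=t\omega$, with $t\in\R$ and $P\omega=\sqrt{P^2-|\eta|^2}\,\ee+\eta$, where $\eta\perp\ee$ and $|\eta|<P$. Then $|\zeta\times\omega|=|\eta|$ and $|y|^{\gamma-2}dy=|t|^\gamma dt\,d\omega$. Fix $R\geq1$. As in (i), the range $|\eta|>R$ contributes $O(R^{-1}\la x\ra^\gamma P^{-2})$. By the decay of $G_j$, the range $|t|>(P\la x\ra)^{1/2}$ contributes $o(\la x\ra^\gamma P^{-2})$. In the remaining range,
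\[
d\omega=(1+o(1))P^{-2}d\eta,\qquad t\omega=t\ee+o(1),\qquad\zeta\cdot y/|y|^2=P/t+o(1),
\]
uniformly. Let $R\to\infty$ and use $\int\widehat F_{|t|}\,d\eta=4\pi^2F_{|t|}(0)$.
\end{proof}

\subsection{Eigenvalue asymptotics\label{P2}}

This section contains the proof of Theorem \ref{T2}.

\begin{proof}
Let $f$ be as in Lemma \ref{LW}(ii). In each regime we find the limit of $V(\lambda)^{-1}\tr f(K/\lambda)$, or of the same expression for $K^0$. The limit is an integral, which equals $s^{-p}C_\pm$ when $f$ is replaced by the indicator function of $\pm(s,\infty)$. The asymptotics of $\NN_\pm$ then follow by approximating these indicator functions from above and from below.

\textbf{I. The hypotheses of Lemma \ref{LW} for $\gamma>-1$.} Since $W\geq\la x\ra^{\gamma-2}\la P\ra^{-2}$, Lemmas \ref{L0} and \ref{LI} give $|\partial^\nu a|\leq C_\nu W$. They also give $a^0=o(W)$ as $|x|\to\infty$. In Lemma \ref{LI}(iii) with bounded $x$, the terms with $\dd\neq0$ tend to zero by the Riemann-Lebesgue lemma. Hence
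\begin{equation}
P^2a(x,P\ee)\to B(x,\ee)\quad\text{as }P\to\infty,\text{ uniformly for bounded }x.\label{aB}
\end{equation}

Consider a sequence $X\to\infty$, and the limit of $a(x+x_1,\zeta+\zeta_1)/W(X)$ as a function of $(x_1,\zeta_1)$. After passing to a subsequence, one of three cases occurs.

If $\ell\to\infty$, then $|x|\geq\ell\to\infty$, and the limit is zero by Lemma \ref{LI}(i).

If $\ell$ is bounded and $P\leq C|x|$, then $W\asymp|x|^{\gamma-2}$, and we may assume that $\tau$, $\eta$ and $x/|x|$ converge. The shift by $(x_1,\zeta_1)$ changes $\tau$ by $o(1)$, and $\eta$ by $(\zeta_1-\tau x_1)_\perp+o(1)$. By Lemma \ref{LI}(ii) the limit is a function of $\zeta_1-\tau x_1$.

If $\ell$ is bounded and $P/\la x\ra\to\infty$, then $W\asymp\la x\ra^\gamma P^{-2}$. The shift by $\zeta_1$ changes $P$ by $O(1)$ and $\ee$ by $O(1/P)$. For bounded $x$, the limit is independent of $\zeta_1$ by (\ref{aB}). For $|x|\to\infty$ the same follows from Lemma \ref{LI}(iii), because $t\ee$ and $P/t$ change by $o(1)$ when $|t|\asymp|x|$, and other $t$ are negligible.

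So Lemma \ref{LW}(ii) applies to $K$. It remains to evaluate
\[
\mathcal I(\lambda)=\frac1{(2\pi)^3V(\lambda)}\int\tr f(a/\lambda)\,dX .
\]
The integrand is bounded, and vanishes outside a set $\{W>c\lambda\}$.

\textbf{II. The case $\gamma>-2/3$.} Put $x=\lambda^{-1/(2-\gamma)}\tilde x$ and $\zeta=\tau x+\eta$, with $\eta\perp x$. Then $dX=\lambda^{-p}|\tilde x|\,d\tilde x\,d\tau\,d\eta$, and $a/\lambda\to|\tilde x|^{\gamma-2}A(\tau,\eta)$. By (\ref{vol}), the region $|\tilde x|\leq\epsilon$ contributes $O(\epsilon^{1+3\gamma/2})$ to $\mathcal I$ for small $\lambda$. The rest of $\{W>c\lambda\}$ is bounded in $(\tilde x,\tau,\eta)$, uniformly in $\lambda$. Hence
\[
\mathcal I(\lambda)\to\frac{4\pi}{(2\pi)^3}\int\!\!\int_0^\infty\tr f\big(\varrho^{\gamma-2}A(\tau,\eta)\big)\varrho^3d\varrho\,d\tau\,d\eta<\infty .
\]
For the indicator function of $\pm(1,\infty)$ the inner integral is $\frac14\tr A_\pm^p$.

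\textbf{III. The case $-1<\gamma<-2/3$.} Put $P=\lambda^{-1/2}\varrho$. By (\ref{aB}), $a/\lambda\to\varrho^{-2}B(x,\ee)$. The integrand is supported in $\{\varrho^2(1+|x\times\ee|^2)\leq C\la x\ra^\gamma\}$. This set has finite measure for $\varrho^2d\varrho\,d\ee\,dx$, because $\gamma<-2/3$. Dominated convergence applies, and for the indicator function the integral in $\varrho$ is $\frac13\tr B_\pm^{3/2}$.

\textbf{IV. The case $\gamma=-2/3$.} Write $x=t\ee+v$ with $v\perp\ee$. Then $W\leq\la x\ra^{-2/3}P^{-2}\la v\ra^{-2}$, so the region $|t|\leq1$ contributes $O(1/L)$ to $\mathcal I$. For $|t|>1$ put
\[
|t|=\lambda^{-\vartheta},\qquad P=\lambda^{-1/2}|t|^{-1/3}\varrho .
\]
For each sign of $t$,
\[
dX=\lambda^{-3/2}\log(1/\lambda)\,\varrho^2d\varrho\,d\ee\,d\vartheta\,dv .
\]
The integrand is supported in $\{\varrho\la v\ra\leq C,\ \vartheta\leq3/8+o(1)\}$, which has bounded measure. For fixed $0<\vartheta<3/8$ we have $|t|\to\infty$ and $P/|t|\to\infty$. Lemma \ref{LI}(iii) then gives
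\[
\frac{a_{ik}}\lambda=\frac1{\varrho^2}\sum_{j,l}\Gamma m_je^{-m_j|v|^2/2}\int_{|s|\leq|t|/2}\sqrt{\frac{m_j}{2\pi}}\,e^{-m_js^2/2}e^{-\ii\dd P/(t+s)}ds+o(1).
\]
The behavior of the phase is decided by $P/t^2=\varrho\lambda^{7\vartheta/3-1/2}$.

If $\vartheta<3/14$, then $P/t^2\to\infty$. The terms with $\dd\neq0$ tend to zero after an integration by parts, and $a/\lambda\to\varrho^{-2}H^0(v)$.

If $\vartheta>3/14$, then $P/t^2\to0$, and $a/\lambda=\varrho^{-2}H(P/t,v)+o(1)$. Here $P/t=\pm\varrho\lambda^{4\vartheta/3-1/2}$, and the coefficient of $\varrho$ tends to infinity. The matrix $H$ is a trigonometric polynomial in $\tau$. On compact intervals of $\varrho>0$, approximate $f$ by polynomials and apply the Riemann-Lebesgue lemma in $\varrho$. This shows that $\tr f(\varrho^{-2}H(P/t,v))$ may be replaced by $\mathcal M\tr f(\varrho^{-2}H(\cdot,v))$ in the integral over $\varrho$.

The two intervals of $\vartheta$ have lengths $3/14$ and $9/56$. Therefore
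\[
C_\pm=\frac{2\cdot4\pi}{3(2\pi)^3}\int_{\R^2}\Big(\frac3{14}\tr(H^0)_\pm^{3/2}+\frac9{56}\mathcal M\tr H_\pm^{3/2}\Big)dv,
\]
which is the stated value.

\textbf{V. The case $\gamma\leq-1$.} By Lemmas \ref{LW}(i) and \ref{LI}(i), $\NN_\pm(\lambda,K^\infty)=O(\lambda^{-3/2})=o(V(\lambda))$. So it suffices to treat $K^0$, for which we use the weight $W_0=\la x\ra^{-4}w_\gamma(P)$. Put $P=V(\lambda)^{1/3}\varrho$. On $\{W_0>c\lambda\}$ we have
\[
P^3\leq CV(\lambda\la x\ra^4)\leq C\la x\ra^{-6}V(\lambda),
\]
that is, $\varrho^3\leq C\la x\ra^{-6}$. In particular $|\{W_0>\lambda\}|\leq CV(\lambda)$. By Lemma \ref{L0}, the limits in Lemma \ref{LW}(ii) vanish if $|x|\to\infty$, and are independent of $\zeta$ if $x$ is bounded. The same lemma gives $a^0/\lambda\to\varrho^{-3/p}D(x)$; for $\gamma=-1$ note that $\log P\sim L/2$. Dominated convergence yields $C_\pm=(2\pi)^{-3}\frac{4\pi}3\int\tr D_\pm^p\,dx$.

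\textbf{VI. Positivity.} Let $b_{ij}^{ij}(1)>0$ for some $i,j$. For $\gamma\geq-1$, the entry $(i,i)$ of $A(0,\eta)$, $H^0$, $B$ or $D$ is positive, so $C_+>0$. For $\gamma<-1$, the quadratic form of $D$ at the vector $(M_1^{1/2},\dots,M_r^{1/2})$ is
\[
c_\gamma\sum_{i,j,k,l}\sqrt{M_iM_jM_kM_l}\int_{\Sp}\tilde b_{ij}^{kl}\,(2h^{-3-\gamma}-1)\,d\omega,\qquad h=|\alpha\ee-\alpha'\omega| .
\]
If $m_i=m_j$, or in an exchange channel, then $h\leq1$, and the integral is at least $\int\tilde b_{ij}^{kl}d\omega$. Pair each remaining direct channel $(i,j;k,l)$ with the exchange channel $(i,j;l,k)$, which has the same value of $\int\tilde b\,d\omega$. The two integrals add up to at least $2\int\tilde b_{ij}^{kl}h^{-3-\gamma}d\omega$. Hence the form is positive, and $C_+>0$.
\end{proof}

\subsection{Measurable cross sections\label{P3}}

It remains to prove Theorem \ref{T3} and the second part of Theorem \ref{T1}.

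\medskip
\begin{proof}[Proof of Theorem \ref{T3}]
Here $p=4/(2-\gamma)>2$. By Section \ref{P1}, $s_n(K^0)=o(n^{-1/p})$, so $K$ may be replaced by $K^\infty$. In $K^\infty$ we have $\Psi\geq1/4$, and thus $S\leq C\Psi^{(\gamma-1)/2}$.

(i) For large $R$ consider the disjoint cells
\[
\Omega=\{\xi:\ n<|\xi|^2<n+1,\ |\xi/|\xi|-\ee|<1/R\},
\]
where $n\in[R^2,4R^2]$ is an integer and $\ee$ belongs to a maximal $2/R$-separated subset of $\Sp$. There are $N\asymp R^4$ cells, each of volume $\asymp1/R$. For $\xi,\xi'\in\Omega$ we have $|x\cdot z|\leq1/2$ and $|z|\leq C$. Also $|z|\geq1/4$ for a fixed proportion of the pairs. For such pairs the plane $y\perp z$ passes within distance $2$ of $x$, and $|g|\asymp R$, $\theta=O(1/R)$ for $|x-y|\leq3$. By (\ref{dir}), the kernel of the channel $(i,j;i,j)$ is then at least $cR^{\gamma-1}$.

All kernels in $K^\infty$ are nonnegative. So the normalized indicator function $h_\Omega$, placed in component $i$, satisfies $(K^\infty h_\Omega,h_\Omega)\geq cR^{\gamma-2}$. These functions are orthonormal, and Ky Fan's maximum principle gives
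\[
\sum_{n\leq N}\lambda_n^+(K^\infty)\geq cN^{1-1/p}.
\]
By (\ref{sinf}), the terms with $n\leq\epsilon N$ contribute at most $C(\epsilon N)^{1-1/p}$. For a small fixed $\epsilon$ it follows that $\lambda^+_{\lceil\epsilon N\rceil}(K^\infty)\geq cN^{-1/p}$. Since $R$ is arbitrary, this is the lower bound. The upper bound is (\ref{sinf}).

(ii) Denote the limits by $b_{ij}^{kl}(1)$, and let $b_{ij}^{kl}(1)=0$ in exchange channels. The power law $\tilde S$ with angular parts
\[
b_{ij}^{kl}(t)=\frac{1+t}2\,b_{ij}^{kl}(1)+\frac{1-t}2\,b_{ij}^{lk}(1)
\]
satisfies (\ref{sym}) and (\ref{mr}). Let $\tilde K$ be its operator. Given $\epsilon>0$, there is an $R$ such that $|S-\tilde S|\leq\epsilon\Psi^{(\gamma-1)/2}$ in (\ref{dir}) for $|y|\geq R\la z\ra$. By (\ref{sinf}), this part of $K^\infty-\tilde K^\infty$ has singular values at most $C\epsilon n^{-1/p}$. In the other part $\la x\ra\leq CR\la z\ra\la x-y\ra$. Its kernel therefore obeys (\ref{k1}) with an arbitrary negative power of $\la x\ra$, and is square integrable. Thus $s_n(K-\tilde K)=o(n^{-1/p})$, and Theorem \ref{T2} gives the claim.
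\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Sufficiency follows from part (i). The necessity of $q>p$ follows from Theorem \ref{T2}, applied to power laws with exponents $\gamma$ and $\gamma_0$.

Suppose that $K\in\mathfrak S_q$ for all admissible cross sections, for some $q<2$. We may assume $q\geq1$. Use only the channel $(1,1;1,1)$, where $g=y+z$, $g'=y-z$ and $y\perp z$. The admissible $S$ are symmetric functions of $|y|$ and $|z|$. Consider the Banach space of bounded real symmetric functions supported in $[1,2]^2$. The linear map $S\mapsto K$ is continuous from this space to $\mathfrak S_2$, and by assumption takes values in $\mathfrak S_q$. By the closed graph theorem, $\|K\|_q\leq C\|S\|_\infty$.

Take a nonzero $\psi\in C_c^\infty(1,2)$ with $\psi\geq0$, and let $K_N$ correspond to
\[
S_N=\psi(|y|)\psi(|z|)\big(\cos N|z|+\cos N|y|\big).
\]
By the Riemann-Lebesgue lemma and dominated convergence, the loss kernel and the gain kernel of the second summand tend to zero in $L^2$ as $N\to\infty$. The gain kernel of the first summand is $\kk_0(x,z)\cos N|z|$, where $\kk_0\neq0$ is a Schwartz function supported in $1\leq|z|\leq2$. Hence $\|K_N\|_2^2\to\frac12\|\kk_0\|_{L^2}^2>0$.

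Write $\kk_0(x,z)=\int e^{\ii x\cdot v}\hat\kk_0(v,z)dv$. The operator with kernel $\kk_0\cos N|z|$ is then a superposition of convolutions, composed with multiplications of modulus one. Its norm is at most
\[
\int\sup_\zeta\Big|\int\hat\kk_0(v,z)\cos(N|z|)\,e^{-\ii\zeta\cdot z}dz\Big|\,dv=O(1/N).
\]
For the last bound, integrate by parts in $|z|$ if $P\leq N/2$, and on the spheres $|z|=\mathrm{const}$ if $P\geq N/2$. Thus $\|K_N\|\to0$, and $\|K_N\|_2^2\leq\|K_N\|^{2-q}\|K_N\|_q^q\to0$. This is a contradiction.
\end{proof}

\section{Appendix}

Here Lemma \ref{LW} is proved. Denote by $\mathrm{Op}(b)$ the operator with Weyl symbol $b$, and by $S_N$ the space of smooth symbols all of whose derivatives are $O(\la Y\ra^N)$. Two standard facts are used.

First, the map $(b,u)\mapsto\mathrm{Op}(b)u$ is continuous from $S_N\times\mathcal S$ to $\mathcal S$ \cite[Section 18.6]{Ho}. Second, if self-adjoint operators $T_n$ and $T_\infty$ have a common core on which $T_n\to T_\infty$ strongly, then $f(T_n)\to f(T_\infty)$ strongly for every bounded continuous $f$ \cite[Theorems VIII.20 and VIII.25]{RS}.

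\medskip
\begin{proof}
Let $\phi_i$ have the Gaussian $\pi^{-3/4}e^{-|\xi|^2/2}$ in component $i$ and zeros elsewhere. With $\Phi(Y)=\pi^{-3}e^{-|Y|^2}$,
\[
\sum_i(\mathrm{Op}(b)\phi_i,\phi_i)=\int\tr b(Y)\,\Phi(Y)\,dY .
\]
The operator $T_X=\mathrm{Op}(a(X+\cdot))$ is the conjugate of $T$ by a phase space translation. Put
\[
F_\lambda(X)=\sum_i(f(T_X/\lambda)\phi_i,\phi_i),\qquad\tilde F_\lambda(X)=\int\tr f(a(X+Y)/\lambda)\,\Phi(Y)\,dY .
\]
The coherent state resolution of the identity and Fubini's theorem give
\[
\tr f(T/\lambda)=(2\pi)^{-3}\int F_\lambda\,dX,\qquad\int\tr f(a/\lambda)\,dX=\int\tilde F_\lambda\,dX .
\]

Fix an integer $k$ with $2k\geq p+2$. The symbols $a(X+\cdot)/W(X)$ form a bounded set in $S_N$, so $\|T_X^k\phi_i\|\leq CW(X)^k$. Since $f(t)\leq C\min\{1,t^{2k}\}$,
\[
0\leq F_\lambda,\ \tilde F_\lambda\leq C\min\{1,(W/\lambda)^{2k}\}.
\]
Let $0<\epsilon\leq1$. The integrals of these functions over $\{W>\lambda/\epsilon\}$ are at most $CV(\lambda/\epsilon)\leq C\epsilon^pV(\lambda)$. Since $V(s\lambda)\leq Cs^{-p-1}V(\lambda)$ for $s\leq1$, their integrals over $\{W\leq\epsilon\lambda\}$ are at most
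\[
C\sum_{n\geq0}(2^{-n}\epsilon)^{2k}\,V(2^{-n-1}\epsilon\lambda)\leq C\epsilon V(\lambda).
\]
The choice $\epsilon=1$ proves (i).

The set $\{\epsilon\lambda<W\leq\lambda/\epsilon\}$ has measure $O(V(\lambda))$ for fixed $\epsilon$. For (ii) it therefore suffices to show that $F_\lambda-\tilde F_\lambda\to0$ uniformly on this set. Let $\lambda_n\to0$, and let $X_n$ belong to the corresponding sets. Then $W(X_n)\to0$, so $|X_n|\to\infty$. By the Arzel\`a-Ascoli theorem, a subsequence of $a(X_n+\cdot)/\lambda_n$ converges in $S_{N+1}$ to a Hermitian symbol $a_\infty$.

By hypothesis, $a_\infty$ is a function of $x$ only, or of $\zeta-\tau x$ only. In the first case $\mathrm{Op}(a_\infty)$ is multiplication by a smooth Hermitian matrix function whose derivatives grow at most polynomially. In the second case it becomes one after conjugation by $e^{\ii\tau|\xi|^2/2}$ and by the Fourier transform. In both cases $\mathrm{Op}(a_\infty)$ is essentially self-adjoint on $\mathcal S$, and
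\[
f(\mathrm{Op}(a_\infty))=\mathrm{Op}(f(a_\infty)).
\]
By the two facts above, $F_{\lambda_n}(X_n)\to\int\tr f(a_\infty)\,\Phi\,dY$ along the subsequence. By dominated convergence, $\tilde F_{\lambda_n}(X_n)$ has the same limit.
\end{proof}

\end{document}
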